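\documentclass{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\en}{\mathrm{en}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title[Sharp Stability for Soft Potentials]{Sharp Asymptotic Stability of the Relativistic Boltzmann Equation for Soft Potentials and Polynomial Tails}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the relativistic Maxwellians are asymptotically stable in a periodic box under perturbations of small energy which may have large amplitude and only polynomial decay in the momentum. The full range of soft potentials is covered. For the cross-sections $g^{-b}\sigma_0(\theta)$ we determine all the admissible polynomial weights: an upper bound by $p_0^{-m}$, where $m>3-b/2$, is propagated uniformly in time if and only if $m\notin(2+b/2,\,4-b/2)$. For $m>4$ the solution converges uniformly at the rate $t^{-2(m-4)/b}$, and this rate is exact. We also obtain the exact rates in the exponentially weighted spaces of Strain's theorem.
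\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A dilute gas of particles with speeds close to that of light is described by the relativistic Boltzmann equation. With all physical constants equal to one, it reads
\begin{equation}\label{RB}
\partial_tF+\hat p\cdot\nabla_xF=\Q(F,F),\qquad F(0)=F_0,
\end{equation}
where
\begin{equation}\label{Qdelta}
\Q(h,f)=\frac{2}{p_0}\iiint\frac{dq}{q_0}\frac{dp'}{p_0'}\frac{dq'}{q_0'}\,s\,\sigma(g,\theta)\,\delta^{(4)}(p^\mu+q^\mu-p'^\mu-q'^\mu)\,[h(p')f(q')-h(p)f(q)].
\end{equation}
We refer to \cite{dG} for the physical background. In this paper we ask how slowly a perturbation of equilibrium may decay in $p$, and exactly how fast it then relaxes.

\subsection{A Brief History of the stability problem}

Dudy\'nski and Ekiel-Je\.zewska \cite{DE} studied the linearized equation and introduced the classes of hard and soft cross-sections. Glassey and Strauss \cite{GS} proved the stability of the Maxwellian in a periodic box for hard potentials. The soft potentials were settled by Strain \cite{S}, with arbitrary polynomial rates, and then by Strain and Zhu \cite{SZ} in the whole space. Duan and Yu \cite{DY} obtained sub-exponential rates. Wang \cite{W} allowed data of large amplitude for a restricted range of kernels, and Jang and Strain \cite{JS} treated non-integrable angular singularities. In all of these nonlinear results the perturbation carries a factor $\sqrt J$, where $J$ is the Maxwellian, so that it has an exponential tail.

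For the Newtonian equation with cut-off, polynomial tails were treated by Gualdani, Mischler and Mouhot \cite{GMM} for hard spheres, and by Cao \cite{C} and Duan, Li and Liu \cite{DLL} for soft potentials. In the relativistic case, polynomial upper bounds were propagated for the spatially homogeneous equation in \cite{JSY}. We know of no stability theorem with polynomial tails for the inhomogeneous equation \eqref{RB}.

\subsection{Notation}

We take $x\in\T^3=\R^3/\mathbb Z^3$ and $p\in\R^3$. We set $p_0=\sqrt{1+|p|^2}$ and $\hat p=p/p_0$, and we abbreviate $D=\partial_t+\hat p\cdot\nabla_x$. The relative momentum $g=g(p,q)$, the invariant $s$ and the M\o ller velocity $v$ are given by
$$
g^2=2(p_0q_0-p\cdot q-1),\qquad s=g^2+4,\qquad v=\frac{g\sqrt s}{p_0q_0}.
$$
In center of momentum variables \cite[Section 1.2]{S} one has $\Q(h,f)=\Q^+(h,f)-\nu_fh$, where
$$
\Q^+(h,f)=\int_{\R^3}dq\int_{\mathbb S^2}d\omega\ v\sigma\,h(p')f(q'),\qquad
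\nu_f=\int_{\R^3}dq\int_{\mathbb S^2}d\omega\ v\sigma\,f(q).
$$
Here $\theta$ is the angle between $\omega$ and a unit vector determined by $(p,q)$, and
\begin{equation}\label{energies}
p_0',\,q_0'=\frac{p_0+q_0}{2}\pm\frac{g}{2\sqrt s}\,\omega\cdot(p+q).
\end{equation}
The measure $v\sigma\,d\omega\,dq\,dp$ is invariant under the exchange of $(p,q)$ and $(p',q')$. The reference Maxwellian is $J=e^{-p_0}/4\pi$.

We write $\one_{>R}$ and $\one_{\le R}$ for the indicators of $\{p_0>R\}$ and $\{p_0\le R\}$, and $\iint$ for integration over $\T^3\times\R^3$. Equations are understood in the mild sense, that is, integrated along characteristics. Suprema are essential suprema.

\section{Statement of the Main Results}

\subsection*{Hypothesis on the collision kernel}
{\it We make the soft potential assumption of \cite{S}:
\begin{equation}\label{hyp}
\frac{g}{\sqrt s}\,g^{-b}\sigma_0(\theta)\lesssim\sigma(g,\theta)\lesssim g^{-b}\sigma_0(\theta),\qquad 0\le\sigma_0(\theta)\lesssim\sin^\gamma\theta .
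\end{equation}
Here $\gamma>-2$, $0<b<\min\{4,4+\gamma\}$, and $\sigma_0>0$ on a set of positive measure.}

\medskip
Throughout the paper
$$
\beta=b/2\in(0,2),\qquad \nu=\nu_J\approx p_0^{-\beta};
$$
the last estimate is \cite[Lemma 3.1]{S}. The collision frequency of $p_0^{-m}$ is finite exactly when $m>3-\beta$, so this is the natural range of polynomial weights. Our norms are
$$
\|h\|_W=\sup W|h|,\qquad \|h\|_m=\sup p_0^m|h|,\qquad \|h\|_{\en}=\iint p_0|h| ,
$$
and the first two define the spaces $L^\infty_W$ and $L^\infty_m$.

We do not normalize the conserved quantities. If $\|F_0-J\|_\en$ is small, there is a unique Maxwellian $J_*=\exp(a_0+a\cdot p-a_4p_0)$ near $J$ with the same mass, momentum and energy as $F_0$. This follows from the inverse function theorem, since the differential of the moment map is a Gram matrix. For any fixed $\lambda'<1$ and small enough data,
\begin{equation}\label{Jstar}
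|J_*-J|\lesssim\|F_0-J\|_\en\,e^{-\lambda'p_0}.
\end{equation}
For a solution $F$ we write $f=F-J_*$ and $f_0=F_0-J_*$.

\begin{theorem}[Polynomial tails]\label{mainP}
Let $m>3-\beta$ and $m\notin(2+\beta,4-\beta]$. If $\sigma=g^{-b}\sigma_0(\theta)$, the value $m=4-\beta$ is also allowed. Given $M,n\ge1$, there are $\epsilon,C>0$ with the following property. If
$$
0\le F_0\le Mp_0^{-m},\qquad \|F_0-J\|_\en\le\epsilon,
$$
then \eqref{RB} has a unique global solution in $L^\infty_{loc}([0,\infty);L^\infty_m)$. It satisfies $0\le F\le Cp_0^{-m}$, it is continuous if $F_0$ is, and
\begin{equation}\label{rateE}
\|f(t)\|_\en\le C\iint\frac{p_0|f_0|}{(1+tp_0^{-\beta})^{n}}\longrightarrow0\qquad(t\to\infty).
\end{equation}
If $m>4$, then for $0\le k\le m$ we also have
\begin{equation}\label{rateP}
\|f(t)\|_k\le C(1+t)^{-(m-\max\{k,4\})/\beta}\|f_0\|_m .
\end{equation}
\end{theorem}

The excluded interval is empty when $b\ge2$. Our second theorem concerns exponential tails.

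\begin{theorem}[Exponential tails]\label{mainE}
Let $W=p_0^\ell e^{\lambda p_0}$ with $\ell>0$ and $0<\lambda<1$. Given $M\ge1$, there is $\epsilon>0$ with the following property. If $0\le F_0\le M/W$ and $\|F_0-J\|_\en\le\epsilon$, then the solution is global, and for every $k\ge0$
$$
\|f(t)\|_W\le C_k(1+t)^{-k}\|p_0^{k\beta}f_0\|_W,\qquad
\|f(t)\|_5\le Ce^{-ct^{1/(1+\beta)}}\|f_0\|_W .
$$
\end{theorem}

The rates, the excluded interval and the condition on the energy are sharp in the following sense.

\begin{theorem}[Optimality]\label{mainO}
\begin{enumerate}
\item[(a)] In Theorem \ref{mainP},
$$
\|f(t)\|_\en\ge c\iint_{p_0^\beta\ge t}p_0F_0-Ce^{-t^{1/\beta}/2}.
$$
If $m>4$ and $F_0\gtrsim p_0^{-m}$ for large $p$, then $\|f(t)\|_k\gtrsim t^{-(m-\max\{k,4\})/\beta}$ for $0\le k\le m$ and large $t$. In Theorem \ref{mainE}, if $F_0\gtrsim p_0^{-k\beta}/W$ for large $p$, then $\|f(t)\|_W\gtrsim t^{-k}$ and $\|f(t)\|_0\ge e^{-Ct^{1/(1+\beta)}}$ for large $t$.
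\item[(b)] Let $m>3-\beta$ and $2+\beta<m<4-\beta$. For all $\eta,N>0$ there is $F_0\ge J$ with $\|F_0-J\|_m+\|F_0-J\|_\en\le\eta$ whose solution satisfies $\|F(t)\|_m>N$ at some time.
\item[(c)] Let $3-\beta<m\le4$. There is $\delta>0$ such that, for every $\eta>0$, some $F_0\ge J$ with $\|F_0-J\|_m\le\eta$ has a solution with $\|F(t)-J\|_m>\delta$ at some time.
\end{enumerate}
\end{theorem}

For $m>4$ we have $\|\cdot\|_\en\lesssim\|\cdot\|_m$. Hence \eqref{rateP} and (c) show that, among the exponents $m>3-\beta$, the Maxwellian is Lyapunov stable in $L^\infty_m$ if and only if $m>4$. For perturbations which are also small in energy, Theorem \ref{mainP} and (b) decide every $m$ when $\sigma=g^{-b}\sigma_0$. For a general kernel \eqref{hyp} with $b<2$ we leave open the single value $m=4-\beta$. We do not address data far from $J$ in $\|\cdot\|_\en$.

The closest earlier results are the following. Strain's theorem \cite[Theorem 2.1]{S} assumes that $\|F_0-J\|_W$ is small, where $W=p_0^\ell e^{p_0/2}$ and $\ell>3/2$, and that $J_*=J$. It gives the rate $t^{-k}$ at the cost of a weight $p_0^{k'\beta}$ for some $k'\ge k$. For nonnegative data this is contained in Theorem \ref{mainE}, which shows that the right value is $k'=k$. Wang \cite{W} allows $\|F_0\|_W$ to be large for such weights with $\ell>14$, assuming small entropy and a small $L^1_xL^\infty_p$ norm. He requires $b<2$ and $\gamma>-\min\{4/3,4-2b\}$, and he poses the remaining kernels as an open problem. Theorem \ref{mainE} resolves that problem for soft potentials on the torus. For comparison, the Newtonian large amplitude theorem of \cite{C} needs a sufficiently high polynomial weight, and for soft potentials it gives the rates $t^{-r}$ with $r<1$.

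The exponents come from the following picture. A particle of energy $E\gg1$ waits a time $E^\beta$ and then shares its energy with a slow particle. Both leave in almost the original direction. The profile $p_0^{-(4-\beta)}$ carries a constant flux of energy down this cascade, as in \cite{ZLF}, and flatter profiles are amplified. When $\beta<1$, the cascade spreads a beam over a solid angle $E^{-1}$ and a slab of thickness $E^{\beta-1}$. A beam of this size and of amplitude $E^{-m}$ has energy $E^{2+\beta-m}$, which is small only if $m>2+\beta$. The rate \eqref{rateP} saturates at $k=4$ because the energy held in the tail is missing from the bulk.

In the proofs we order the two incoming particles by energy. The gain term is then linear in the fast particle, and it depends on the slow one only through a weak seminorm. We build barriers for the resulting cascade above the exponent $4-\beta$, and we prove a mixing estimate up to the exponent $\min\{3,2+\beta\}$.

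Several of our tools are known. Moment inequalities of the kind in Lemma \ref{povzner} go back to Povzner \cite{P}, and a comparison principle for upper bounds was used in \cite{GPV}. The change of variables along characteristics is due to Vidav \cite{V} and Guo \cite{G}. Its combination with the entropy for large amplitudes comes from \cite{DHWY}, and the linear Gronwall argument in the initial layer from \cite{DW,KLP}. The decomposition in Section \ref{secD} is of the type introduced by Caflisch \cite{Ca} and developed in \cite{GMM}. Trading weights for time decay follows \cite{SG}, and the effect of slow tails on rates was studied in \cite{CCL}. We also use the linear decay estimate of \cite{S}, stated in \eqref{strain} below.

In Section \ref{secQ} we estimate the collision operator, and in Section \ref{secL} we prove the linear bounds. Global existence is shown in Section \ref{secN}, the decay in Section \ref{secD}, and Theorem \ref{mainO} in Section \ref{secO}. The Appendix derives the representation of the gain term.

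\section{Bounds for the Collision Operator}\label{secQ}

Averaging $\sigma$ and $\sigma_0$ over $\theta\leftrightarrow\pi-\theta$ changes neither \eqref{RB} nor \eqref{hyp}. We may therefore assume that they are symmetric, and then so is $\Q^+$. We may also assume $\gamma\le0$. The ordered gain term is
$$
B(h,f)=2\int dq\,d\omega\ v\sigma\,h(p')f(q')\,\one_{q_0'\le p_0'} .
$$
In this integral $p_0'\ge(p_0+q_0)/2$. We have $B(h,f)+B(f,h)=2\Q^+(h,f)$, and
\begin{equation}\label{dual}
\int B(h,F)\psi\,dp=\int h\,B_F^*\psi\,dp,\qquad
B_F^*\psi=\int_{q_0\le p_0}dq\,d\omega\ v\sigma F(q)\{\psi(p')+\psi(q')\}.
\end{equation}

A seminorm $[\cdot]$ on $L^\infty_W(\R^3)$ is called {\it weak} if it is monotone in $|h|$ and if, for each $\delta>0$, there are $L$ and $C$ such that
\begin{equation}\label{weakdef}
[h]\le\delta\|h\|_W+C\int_{p_0\le L}|h|\,dp .
\end{equation}
In particular $[h]\lesssim\|h\|_W$. Multiples and finite sums of weak seminorms are weak. Thus finitely many conditions that $F-J$ be small in weak seminorms follow from a single condition $[F-J]\le1$.

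We state five lemmas, and then prove them in order.

\begin{lemma}\label{weak}
Let $m,k>3-\beta$ and $R\ge1$. The seminorms
$$
\sup_p\frac{\nu_{|h|}}{\nu},\qquad
\sup_p\frac{B(p_0^{-k},|h|)}{\nu\,p_0^{-k}},\qquad
\sup_{p_0\le R}\Q^+(p_0^{-k},|h|)
$$
are weak on $L^\infty_m$. At $h=p_0^{-m}\one_{>L}$ the first two are $O(L^{3-\beta-m})$.
\end{lemma}

\begin{lemma}\label{split}
Let $k>3-\beta$ and $\delta>0$. There are $K,R\ge1$ and positive operators $B_1,B_2$ such that, for $p_0>R$ and $h\ge0$, we have $B(h,J)=B_1h+B_2h$ and
$$
B_1h\le K\nu p_0^{-2}\int_{\Sigma(p)}h(p')\,dp',\qquad B_2h\le\delta\nu p_0^{-k}\|h\|_k .
$$
Here $\Sigma(p)=\{p':p_0\le p_0'\le Kp_0,\ K^{-1}\le p_0\vartheta^2\le K\}$, where $\vartheta$ is the angle between $p$ and $p'$.
\end{lemma}

\begin{lemma}\label{povzner}
There is $\delta_0\in(0,1/2]$, depending only on $\sigma$, with the following property. Let $m>3-\beta$, $N\ge1$ and $r>1$. There are $c,R_0>0$ and a function $\psi_1$ with $p_0/2\le\psi_1\le p_0$ such that
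$$
B_F^*(\one_{>R}\,p_0^r)\le(\nu_F-c\nu)p_0^r,\qquad B_F^*(\one_{>R}\,\psi_1)\le\nu_F\psi_1
$$
whenever $0\le F\le Np_0^{-m}$, $\nu_{|F-J|}\le\delta_0\nu$ and $R\ge R_0$.
\end{lemma}

\begin{lemma}\label{barrier}
Let $m>3-\beta$ and $k>4-\beta$. There are $\Phi_k\approx p_0^{-k}$, constants $c,R_0>0$, and a weak seminorm on $L^\infty_m$ such that
$$
\one_{>R}B(\Phi_k,F)\le(\nu_F-c\nu)\Phi_k\qquad\text{if }[F-J]\le1\text{ and }R\ge R_0 .
$$
\end{lemma}

\begin{lemma}\label{expo}
Let $W$ be as in Theorem \ref{mainE}, and let $W_k=p_0^{k\beta}W$ with $k\ge0$. Then $\nu^{-1}W_kB(1/W_k,1/W)$ is bounded and tends to zero as $p\to\infty$. The seminorm $\sup_p\nu^{-1}WB(1/W,|h|)$ is weak on $L^\infty_W$.
\end{lemma}

We will use a Carleman representation, which is derived in the Appendix. Write $u=q'$, $\bar g=g(p,u)$ and $\bar s=\bar g^2+4$. Then
\begin{equation}\label{carleman}
\Q^+(h,f)=\int_{\R^3}du\,\frac{\sqrt{\bar s}\,f(u)}{\bar g\,p_0u_0}\int_1^\infty dz\int_0^{2\pi}d\varphi\ s\,\sigma(g,\theta)\,h(p').
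\end{equation}
In this formula
\begin{equation}\label{carl2}
\begin{gathered}
s=\tfrac12\bar s(z+1),\qquad g(p,p')^2=g^2-\bar g^2=\tfrac12\bar s(z-1),\qquad \cos\tfrac\theta2=\bar g/g,\\
p_0'=\tfrac12(p_0-u_0)+lz+j\sqrt{z^2-1}\cos\varphi,
\end{gathered}
\end{equation}
with $l=\frac12(p_0+u_0)$ and $0\le j\le\sqrt{p_0u_0-1}$. To obtain $B$ one inserts the factor $2\cdot\one_{u_0\le p_0'}$.

\begin{proof}[Proof of Lemma \ref{weak}]
Fix $\kappa$ with $\max\{1-\gamma,b-1\}<\kappa<3$, and set
$$
\Lambda(p,u)=(p_0u_0)^{-1}\big(\bar g^{2-b}\one_{\bar g\ge1}+\bar g^{-\kappa}\one_{\bar g<1}\big).
$$
The kernel of $h\mapsto\nu_h$ is $\lesssim\Lambda$. If $\vartheta$ is the angle between $p$ and $u$, then $p_0u_0(1-\cos\vartheta)\le\bar s\le4p_0u_0$. So the first part of $\Lambda$ is $\lesssim(p_0u_0)^{-\beta}(1-\cos\vartheta)^{-(\beta-1)_+}$. On the support of the second part $u_0\approx p_0$, and by Lorentz invariance $\int_{\bar g<1}\bar g^{-a\kappa}du/u_0$ is a finite constant if $a\kappa<3$. Since $\beta<2$, we obtain for $k>3-\beta$ and some $a>1$ that
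\begin{equation}\label{Lam}
\begin{gathered}
\int_{u_0>L}\Lambda\,u_0^{-k}du\lesssim\nu L^{3-\beta-k},\qquad
\int\Lambda\,(p_0+u_0)^{-k}du\lesssim\nu p_0^{3-\beta-k},\\
\|\Lambda(p,\cdot)\|_{L^a(u_0\le L)}\le C_L\nu .
\end{gathered}
\end{equation}
By H\"older's inequality and interpolation between $L^1$ and $L^\infty$ on $\{u_0\le L\}$, the seminorm $\sup_p\nu^{-1}\int\Lambda|h|\,du$ is weak. This proves the claims about the first seminorm.

Next we show that
\begin{equation}\label{zint}
\frac{\sqrt{\bar s}}{\bar g\,p_0u_0}\int_1^\infty s\sigma\,z^{-k}\,dz\lesssim\Lambda(p,u).
\end{equation}
Since $\sin\theta=2\bar g\,g(p,p')/g^2$, we have $\sigma\lesssim\bar g^\gamma(\bar s(z-1))^{\gamma/2}g^{-b-2\gamma}$. If $\bar g\ge1$ or $z\ge2$, then $g^2\approx\bar sz$, so that
\begin{equation}\label{zbound}
s\sigma z^{-k}\lesssim\bar g^\gamma\,\bar s^{\,1-\beta-\gamma/2}\ z^{1-\beta-\gamma-k}(z-1)^{\gamma/2}.
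\end{equation}
This is integrable in $z$, because $\gamma>-2$ and $k>3-\beta$. If $\bar g<1$ and $z<2$, then $g^2\approx\bar g^2+z-1$, and
$$
\bar g^{\gamma-1}\int_0^1y^{\gamma/2}(\bar g^2+y)^{-\beta-\gamma}dy\lesssim(\bar g^{\gamma-1}+\bar g^{1-b})\log(2/\bar g)\lesssim\bar g^{-\kappa}.
$$
This proves \eqref{zint}.

For the second seminorm we note that $l-j\ge\{1+\frac14(p_0-u_0)^2\}/(p_0+u_0)$, and we consider three regions.

{\bf Case 1:} $u_0\le p_0/2$. Then $p_0'\ge zp_0/24$. By \eqref{zint}, the kernel of $h\mapsto B(p_0^{-k},h)$ is $\lesssim p_0^{-k}\Lambda$ in this region.

{\bf Case 2:} $p_0/2<u_0\le L$. Since $p$ and $u$ are bounded and $p_0'\ge1$, we have $p_0'\ge c_Lzp_0$. The kernel is at most $C_Lp_0^{-k}\Lambda$.

{\bf Case 3:} $u_0>\max\{L,p_0/2\}$. We return to the variables $(q,\omega)$. By \eqref{Lam}, this region contributes at most
$$
C\|h\|_m\max\{L,p_0\}^{-m}\int\Lambda(p,q)(p_0+q_0)^{-k}dq\lesssim\|h\|_m\,L^{3-\beta-m}\,\nu p_0^{-k}.
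$$
Taking $L$ large, we obtain the claims about the second seminorm.

For the third seminorm, the region $u_0\le L$ is treated as in Case 2. If $u_0>L$, then $q_0>L-R$ and one of $p_0',u_0$ exceeds $q_0/2$. This region therefore contributes at most $C\|h\|_m\int_{q_0>L-R}\Lambda(p,q)\,q_0^{-\min\{k,m\}}dq$, and the integral tends to zero as $L\to\infty$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{split}]
By Lemma \ref{weak} we can choose $L$ with $B(p_0^{-k},J\one_{>L})\le\frac\delta2\nu p_0^{-k}$. For $u_0\le L$ and large $E=p_0$ we have $\bar g^2\approx E$. By \eqref{zbound} and Case 1, the region $u_0\le L$, $z\notin[1+\eta,1/\eta]$ obeys the same bound if $\eta$ is small. These two regions define $B_2$, and the remaining one defines $B_1$. On the latter, with constants depending on $L$ and $\eta$,
$$
g^2\approx g(p,p')^2\approx E,\qquad \sin\theta\approx1,\qquad s\sigma\lesssim E^{1-\beta},\qquad p_0'=\tfrac{1+z}2E+O(\sqrt E).
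$$
Hence $|p'-p|\gtrsim E$. Also $p'\in\Sigma(p)$, because $g(p,p')^2=2|p||p'|(1-\cos\vartheta)+O(1)$.

Now write $B_1h$ in the form \eqref{Qdelta}, with $p'$ as the outer variable, and put $\Delta^\mu=p'^\mu-p^\mu$. The integral of $\delta^{(4)}$ against $dq/q_0$ is at most $2\delta(2u^\mu\Delta_\mu+\Delta^\mu\Delta_\mu)$. The integral of this over the directions of $u$ is at most $2\pi/(|u||p'-p|)$. So the kernel of $B_1$ is $\lesssim E^{-2}E^{1-\beta}E^{-1}\approx\nu E^{-2}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{povzner}]
Let $\Omega_\eta=\{\omega:|\omega\cdot(p+q)|\le(1-\eta)|p+q|\}$. By \eqref{energies} and the integrability of $\sigma_0$,
\begin{equation}\label{good}
\min\{p_0',q_0'\}\ge\tfrac\eta2(p_0+q_0)\ \text{ on }\Omega_\eta,\qquad
\lim_{\eta\to0}\ \sup_{p,q}\int_{\Omega_\eta^c}\sigma_0\,d\omega=0 .
\end{equation}
Fix $\Omega=\Omega_\eta$ carrying at least half of the mass of $\sigma_0$. The lower bound in \eqref{hyp} gives $\int_{q_0\le2}dq\int_\Omega d\omega\,v\sigma J\ge2\delta_0\nu$ for large $p$ and some $\delta_0\in(0,1/2]$. With $F$ in place of $J$, this integral is at least $\delta_0\nu$. Fix $0<\mu<\min\{1,m-3+\beta\}$. By Lemma \ref{weak},
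$$
\int_{q_0\le p_0}dq\,d\omega\ v\sigma F(q)\,q_0\le p_0^{1-\mu}\int dq\,d\omega\ v\sigma F(q)\,q_0^\mu\lesssim N\nu p_0^{1-\mu}.
$$
Set $a=1-\mu/2$ and $\psi_1=p_0-\frac12p_0^a$. For $q_0\le p_0$, strict convexity and concavity together with \eqref{good} give
\begin{align*}
(p_0')^r+(q_0')^r&\le p_0^r+Cp_0^{r-1}q_0-c\,p_0^r\one_\Omega,\\
\psi_1(p')+\psi_1(q')&\le\psi_1(p)+q_0-c\,p_0^a\one_\Omega .
\end{align*}
After integration against $v\sigma F$, the negative terms dominate the terms containing $q_0$ when $p_0\ge R_0/2$ and $R_0$ is large. When $p_0\le R/2$ the left sides in the lemma vanish, while $\nu_F\ge\nu/2$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{barrier}]
Let $Ph=\one_{>R_0}\nu^{-1}B(h,J)$, and define the radial function
$$
\Phi_k=\sum_{i\ge0}P^i(p_0^{-k}).
$$
Since $k>4-\beta$, we can choose $1<r_-<k-3+\beta<r_+$. By \eqref{dual} and Lemma \ref{povzner}, $P$ is a strict contraction on both spaces $L^1(\nu p_0^{r_\pm}dp)$ if $R_0$ is large. Given $E\ge1$, we measure $p_0^{-k}\one_{\le E}$ with $r_+$ and $p_0^{-k}\one_{>E}$ with $r_-$. Their norms are $\lesssim E^{3-\beta-k+r_\pm}$, and therefore
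$$
\int_{E\le p_0\le KE}\Phi_k\,dp\le C_KE^{3-k}.
$$
The set $\Sigma(p)$ lies in a solid angle $O(1/p_0)$. So Lemma \ref{split} with $\delta=1/2$ gives $\|Ph\|_k\le\frac12\|h\|_k+C$ for every radial $h$ with $0\le h\le\Phi_k$. Applying this to the partial sums of the series, we find $\|\Phi_k\|_k\le2(1+C)$. Thus $\Phi_k\approx p_0^{-k}$, and
$$
P\Phi_k=\Phi_k-p_0^{-k}\le(1-3c)\Phi_k
$$
for some $c>0$. By Lemma \ref{weak}, a suitable condition $[F-J]\le1$ ensures that $B(\Phi_k,|F-J|)\le c\nu\Phi_k$ and $\nu_{|F-J|}\le c\nu$. The lemma follows.
\end{proof}

\begin{proof}[Proof of Lemma \ref{expo}]
By conservation of energy, the bound $p_0'\ge p_0/2$ and \eqref{good},
$$
W_kB\Big(\frac1{W_k},\frac1W\Big)\lesssim\int dq\,d\omega\,\frac{v\sigma\,e^{-\lambda q_0}}{\min\{p_0',q_0'\}^\ell}\lesssim\nu\Big((\eta p_0)^{-\ell}+\sup_{p,q}\int_{\Omega_\eta^c}\sigma_0\,d\omega\Big)
$$
for every $\eta\in(0,1)$. This proves the first claim. For the second claim we use the first one at large $p$, and Lemma \ref{weak} with $k=m=5$ at bounded $p$.
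\end{proof}

\section{Linear Bounds and Decay}\label{secL}

In this section we prove three linear estimates. Let $m>3-\beta$, and let $0\le F(t,x,p)\le Np_0^{-m}$ be given on a time interval. We denote by $V(t,t')$ the propagator of the cascade equation
\begin{equation}\label{cascade}
DG+\nu_FG=\one_{>R}B(G,F).
\end{equation}
By Lemma \ref{weak} and \eqref{dual}, the operator $B(\cdot,F)$ is bounded for $\|\cdot\|_\en$ and for $\|\cdot\|_k$ with $k>3-\beta$. Hence $V$ is given by a convergent Duhamel series with positive terms. In particular, nonnegative supersolutions dominate solutions with smaller data.

\begin{proposition}\label{Vest}
Let $\tau=t-t'\ge0$. The following bounds hold for all large $R$, with constants independent of $R$.
\begin{enumerate}
\item[(a)] Let $n\ge1$. If $\nu_{|F-J|}\le\delta_0\nu$, then
$$
\|V(t,t')h\|_\en\lesssim\iint p_0(1+\tau p_0^{-\beta})^{-n}|h| .
$$
\item[(b)] Let $4-\beta<k\le k'$. If $[F(t,x)-J]\le1$ for a suitable weak seminorm, then
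$$
\|V(t,t')h\|_k\lesssim(1+\tau)^{-(k'-k)/\beta}\|h\|_{k'}.
$$
\end{enumerate}
\end{proposition}

Below the exponent $4-\beta$ we replace barriers by mixing. Define
$$
\mathcal TG(t,x,p)=\int_0^\infty d\tau\ e^{-\nu\tau/2}B(G,J)(t-\tau,x-\hat p\tau,p).
$$
By Lemma \ref{weak}, $\mathcal T$ is bounded for the norm $\sup_t\|\cdot\|_m$.

\begin{proposition}\label{mixing}
Let $3-\beta<m\le\min\{3,2+\beta\}$ and $\delta>0$. There are $R$ and $C_\delta$ such that, for $G\ge0$ and $p_0>R$,
$$
p_0^m\,\mathcal T^2G\le\delta\sup_t\|G\|_m+C_\delta\sup_t\|G\|_\en .
$$
\end{proposition}

Finally let $\mathcal Lh=-\Q(h,J)-\Q(J,h)$, and let $\mathcal U(t)$ be the semigroup of $Dh+\mathcal Lh=0$. Let $\Pi h$ be the combination of $J$, $pJ$ and $p_0J$, with constant coefficients, which has the same total mass, momentum and energy as $h$.

\begin{proposition}\label{Uest}
Let $n\ge1$ and $a\in\{1,\infty\}$. If $S$ is supported in $\{p_0\le R\}$, then
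$$
\|e^{p_0/4}\,\mathcal U(t)(1-\Pi)S\|_{L^a}\le C_{R,n}(1+t)^{-n}\|S\|_{L^a}.
$$
\end{proposition}

\begin{proof}[Proof of Proposition \ref{Vest}]
We may assume $h\ge0$. For (a) we use the test function
$$
\psi(\tau,p)=\min\{\psi_1,\ (1+\eta\tau)^{-n}p_0^{1+n\beta}\}.
$$
We claim that $\partial_\tau\psi+\nu_F\psi\ge B_F^*(\one_{>R}\psi)$ if $\eta$ is small. Where $\psi=\psi_1$, this follows from Lemma \ref{povzner} and the positivity of $B_F^*$. Elsewhere $p_0^\beta\le1+\eta\tau$, so that $-\partial_\tau\psi\le n\eta p_0^{-\beta}\psi\le c\nu\psi$. There the claim follows from Lemma \ref{povzner} with $r=1+n\beta$. Consequently, if $G$ solves \eqref{cascade}, then $\iint G(t'')\psi(t-t'')$ is nonincreasing in $t''\in[t',t]$. Since $\psi(0)\ge p_0/2$ and $\psi(\tau)\lesssim p_0(1+\tau p_0^{-\beta})^{-n}$, we obtain (a).

For (b) let $n=(k'-k)/\beta$. If $n=0$, then $\Phi_k$ is a supersolution. Otherwise set
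$$
\Psi=\min\{(1+\eta\tau)^{-n}\Phi_k,\ \Phi_{k'}\}.
$$
Lemma \ref{barrier} gives $\one_{>R}B(\Psi,F)\le(\nu_F-c\nu)\Psi$. Where the first entry is the smaller one we have $p_0^\beta\lesssim1+\eta\tau$. So $D\Psi\ge-c\nu\Psi$ for small $\eta$. Thus $\Psi$ is a supersolution, and $\Psi\approx p_0^{-k'}$ at $\tau=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{mixing}]
The hypothesis forces $\beta>1/2$. Apply Lemma \ref{split} with $k=m$. Define $\mathcal T_1$ like $\mathcal T$, but with $B_1$ in place of $B(\cdot,J)$ and with the restriction $\delta\le\nu\tau\le1/\delta$. For $p_0>R$ we have $0\le(\mathcal T-\mathcal T_1)G\le C\delta p_0^{-m}\sup_t\|G\|_m$. Since $\mathcal T_1\le\mathcal T$ and $p_0'\ge p_0$ on $\Sigma(p)$, the same bound holds for $\mathcal T^2-\mathcal T_1^2$. It remains to estimate $\mathcal T_1^2$, and now the constants may depend on $\delta$.

Let $E=p_0$ be large, and let $\varrho(t,y)=\int_{q_0\ge E}G(t,y,q)\,dq$. Then $\|\varrho(t)\|_{L^1(\T^3)}\le E^{-1}\|G(t)\|_\en$, and
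$$
\mathcal T_1^2G\lesssim E^{-2\beta-4}\int_{\tau_1,\tau_2\approx E^\beta}d\tau_1d\tau_2\int_{\Sigma(p)}dp'\ \varrho\big(t-\tau,\ x-\hat p\tau+\tau_2(\hat p-\hat p')\big),
$$
where $\tau=\tau_1+\tau_2$. Fix $\tau$ and $|p'|$, and write $p'=|p'|\omega'$. The map
$$
(\tau_2,\omega')\mapsto\tau_2(\hat p-|\hat p'|\omega')
$$
is at most two-to-one, because a ray meets a sphere at most twice. On $\Sigma(p)$ we have
$$
|\hat p'|-\hat p\cdot\omega'=1-\cos\vartheta+O(E^{-2})\approx E^{-1}.
$$
So the Jacobian of the map is $\tau_2^2|\hat p'|^2(|\hat p'|-\hat p\cdot\omega')\approx E^{2\beta-1}$. Its image lies in a box with two sides $O(E^{\beta-1/2})$ orthogonal to $p$ and one side $O(E^{\beta-1})$ along $p$. This box covers each point of $\T^3$ at most $CE^{2\beta-1}\max\{1,E^{\beta-1}\}$ times. Hence the integral in $(\tau_2,\omega')$ is at most $C\max\{1,E^{\beta-1}\}E^{-1}\sup_t\|G\|_\en$. The integrals $d\tau$ and $|p'|^2d|p'|$ contribute $E^{\beta+3}$. We conclude that
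$$
\mathcal T_1^2G\lesssim E^{-\min\{3,2+\beta\}}\sup_t\|G\|_\en .
$$
This proves the proposition after renaming $\delta$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Uest}]
Let $U(t)=J^{-1/2}\mathcal U(t)(1-\Pi)J^{1/2}$. Under \eqref{hyp}, it is proved in \cite[Section 6, (6.1)]{S} that for $\ell>3/2$ and $n\ge1$ there is $\ell'$ such that
\begin{equation}\label{strain}
\|U(t)h\|_\ell\le C(1+t)^{-n}\|h\|_{\ell'} .
\end{equation}
This gives the case $a=\infty$. In $L^2$, the operator $J^{-1/2}\mathcal LJ^{1/2}$ is self-adjoint, and $J^{-1/2}\Pi J^{1/2}$ is an orthogonal projection which commutes with the evolution. So $U(t)^*$ is $U(t)$ conjugated by $x\mapsto-x$, and it also satisfies \eqref{strain}. For $|\phi|\le1$ it follows that
$$
\Big|\iint\phi\,J^{-1/4}\,\mathcal U(t)(1-\Pi)S\Big|=\Big|\iint J^{-1/2}S\ U(t)^*(J^{1/4}\phi)\Big|\le C_{R,n}(1+t)^{-n}\|S\|_{L^1}.
$$
This is the case $a=1$.
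\end{proof}

\section{Nonlinear $L^\infty$ Bounds}\label{secN}

The main result of this section is the following.

\begin{theorem}\label{global}
Let $W=p_0^m$ with $m$ as in Theorem \ref{mainP}, or let $W$ be as in Theorem \ref{mainE}. Given $M\ge1$, there are $N,\epsilon>0$ such that all data with $0\le F_0\le M/W$ and $\|F_0-J\|_\en\le\epsilon$ have a global solution with $0\le F\le N/W$. Given any weak seminorm on $L^\infty_W$, we can decrease $\epsilon$ and find $t_1$, independent of the data, so that $[F(t,x)-J]\le1$ for all $t\ge t_1$ and $x\in\T^3$.
\end{theorem}

We start with the local theory, which applies to $W=p_0^m$ for every $m>3-\beta$ and to the exponential weights. By Lemmas \ref{weak} and \ref{expo}, the gain and loss terms are bounded bilinear maps on $L^\infty_W$. This gives uniqueness. It also shows that the nonnegative iterates
$$
DF^{i+1}+\nu_{F^i}F^{i+1}=\Q^+(F^i,F^i),\qquad F^{i+1}(0)=F_0,\qquad F^0=0,
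$$
converge in $L^\infty_W$, with norm at most $2\|F_0\|_W$, for a time $c/\|F_0\|_W$. By \eqref{dual} we have $\|\Q^+(F,F)\|_\en\lesssim\|F\|_W\|F\|_\en$. So finite energy is propagated, and then mass, momentum and energy are conserved. The gain and loss terms preserve continuity, as one sees by a Lorentz boost of $p$ to rest and dominated convergence. Hence continuous data give continuous solutions.

The relative entropy $H(F)=\iint\{F\log(F/J)-F+J\}$ is nonincreasing. To justify this, let $G=F+\eta J$ with $\eta>0$ small. Then
$$
DG=\Q(G,G)-\eta\Q(F,J)-\eta\Q(J,F),\qquad|\log G|\lesssim|\log\eta|\,p_0 .
$$
By the H-theorem, $\iint G\log G$ increases by at most $Ct\eta|\log\eta|$. We let $\eta\to0$, using $|G\log G|\lesssim p_0F+\sqrt J$, and we add the conservation laws. The integrand of $H$ is at most $(F-J)\log(F/J)$ where $F\ge J$, and at most $J-F$ elsewhere. Thus, if $F_0\le N$ and $\|F_0-J\|_\en\le1$, the Csisz\'ar--Kullback inequality yields
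\begin{equation}\label{entropy}
\|F(t)-J\|_{L^1}^2\lesssim H(F_0)\le C_N\|F_0-J\|_\en .
\end{equation}

\begin{lemma}\label{average}
Let $W=p_0^m$ with any $m>3-\beta$, or let $W$ be as in Theorem \ref{mainE}. Given $N$ and a weak seminorm on $L^\infty_W$, there is $\epsilon>0$, independent of $T$, with the following property. If $0\le F\le N/W$ solves \eqref{RB} on $[0,T]$ and $\|F_0-J\|_\en\le\epsilon$, then
$$
[F(t,x)-J]\le\tfrac12+\|F_0-J\|_W\,[e^{-\nu t}/W],\qquad 0\le t\le T .
$$
Moreover $[e^{-\nu t}/W]\to0$ as $t\to\infty$.
\end{lemma}

\begin{proof}
The last statement follows from \eqref{weakdef}. Let $\phi=F-J$ and $w=\phi-e^{-\nu t}\phi(0,x-\hat pt,p)$, so that $\|w\|_W\le C_N$. By \eqref{weakdef}, it suffices to show for each $L$ that $\int_{p_0\le L}|w|\,dp\to0$ as $\epsilon\to0$, uniformly in $t$ and $x$. We have $w(0)=0$ and
$$
Dw+\nu w=S,\qquad S=\Q^+(F+J,\phi)-\nu_\phi F .
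$$
For $p_0\le L$ and $\delta>0$, Lemma \ref{weak} gives both $|S|\le C$ and $|S|\le\delta+C_\delta\int|\phi|\,dq$. In the Duhamel formula we use the first bound for time lags $\tau\le\delta$ and the second one for $\tau>\delta$. The map $p\mapsto\hat p\tau$ is injective, it has Jacobian $\tau^3p_0^{-5}$, and its image lies in a ball of radius $\tau$. Therefore
$$
\int_{p_0\le L}|w|\,dp\le C\delta+C_\delta\int_\delta^\infty e^{-c\tau}\frac{(1+\tau)^3}{\tau^3}\,d\tau\ \sup_{t\le T}\|\phi(t)\|_{L^1}.
$$
We conclude by \eqref{entropy}, choosing first $\delta$ and then $\epsilon$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{global}]
{\bf Step 1. The bound after the initial layer.} We claim that there are $C_0\ge1$ and a weak seminorm, depending only on $W$ and $\sigma$, with the following property. If $F\ge0$ is a solution on $[t_1,T]$ with $\|F\|_\en\le\|J\|_\en+1$ and $[F-J]\le1$, then
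\begin{equation}\label{step1}
X:=\sup_{[t_1,T]}\|F\|_W\le C_0Y,\qquad Y:=1+\|F(t_1)\|_W .
\end{equation}
For any given $R$ and $\delta$, Lemma \ref{weak} lets us arrange that $\nu_F\ge\nu/2$ and that
\begin{equation}\label{low}
\Q^+(F,F)=\nu J+\Q^+(F+J,F-J)\le(C+\delta X)\,\nu/W\qquad\text{for }p_0\le R .
\end{equation}
Suppose that we also have $R$ and a function $\Phi\approx1/W$ such that
\begin{equation}\label{super}
B(\Phi,F)\le\nu_F\Phi\qquad\text{for }p_0>R .
\end{equation}
The function $G=F$ solves \eqref{cascade} with the added source $\one_{\le R}\Q^+(F,F)$, and $C(Y+\delta X)\Phi$ is a supersolution of that equation. Hence $X\le C(Y+\delta X)$, and \eqref{step1} follows for small $\delta$. There are three cases.

{\bf Case 1:} $m>4-\beta$, or $W$ is exponential. Then \eqref{super} holds with $\Phi=\Phi_m$ by Lemma \ref{barrier}, or with $\Phi=1/W$ by Lemma \ref{expo}.

{\bf Case 2:} $m=4-\beta$ and $\sigma=g^{-b}\sigma_0$. Write
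$$
B(p_0^{-m},h)-\nu_hp_0^{-m}=\int\mathcal K(p,u)h(u)\,du .
$$
Let $p_0$ be large and $u_0\le\sqrt{p_0}$, so that $\bar g^2\gtrsim\sqrt{p_0}$. In \eqref{carleman} we substitute $y=\cos^2(\theta/2)=\bar g^2/g^2$. Up to factors $1+O(p_0^{-1/4})$, uniformly in $y$, \eqref{carl2} gives $s=\bar g^2/y$, $p_0'=p_0/y$ and $|dz|=2y^{-2}dy$. Up to such factors, the kernels of $B(p_0^{-m},h)$ and of $\nu_hp_0^{-m}$ are therefore $\bar g^{2-b}p_0^{-m-1}u_0^{-1}$ times, respectively,
$$
8\pi\int_0^1y^{m+\beta-3}\sigma_0\,dy\qquad\text{and}\qquad4\pi\int_0^1\sigma_0\,dy .
$$
These numbers are equal, because $m+\beta-3=1$ and $\sigma_0$ is symmetric under $y\mapsto1-y$. The region $u_0>\sqrt{p_0}$ is controlled by the last statement of Lemma \ref{weak}. Altogether $\int|\mathcal K|u_0^{-m}du\lesssim\nu p_0^{-m-1/4}$.

Together with Lemma \ref{weak} at bounded $p$, this shows that the seminorm $\sup_p\nu^{-1}p_0^{m+1/8}\int|\mathcal K||h|\,du$ is weak. So we can arrange that
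$$
B(p_0^{-m},F)\le\nu_Fp_0^{-m}+C\nu p_0^{-m-1/8}.
$$
By Lemma \ref{barrier}, \eqref{super} then holds for $\Phi=p_0^{-m}+C'\Phi_{m+1/8}$ with $C'$ large.

{\bf Case 3:} $m\le\min\{4-\beta,2+\beta\}$, and hence $m\le3$. Here we do not use \eqref{super}. We arrange that $B(F,F)\le B(F,J)+\delta X\nu p_0^{-m}$, and we extend $F$ by zero outside $[t_1,T]$. The Duhamel formula gives $F\le(Y+2\delta X)p_0^{-m}+\mathcal TF$. Iterating once,
$$
F\le C(Y+\delta X)p_0^{-m}+\mathcal T^2F .
$$
Proposition \ref{mixing} provides $R$ such that $p_0^m\mathcal T^2F\le X/4+C$ for $p_0>R$. For $p_0\le R$, \eqref{low} gives $p_0^mF\le C(Y+\delta X)$. Again \eqref{step1} follows for small $\delta$.

{\bf Step 2. The initial layer and continuation.} Add $\sup_p\nu^{-1}WB(1/W,|h|)$ to the seminorm of Step 1. Choose $t_1$ such that $(M+\|J\|_W)[e^{-\nu t_1}/W]\le1/2$. Suppose that $\|F\|_W\le N$ on $[0,T]$, and take $\epsilon\le1$ from Lemma \ref{average}. That lemma bounds $[F]$ by a constant which depends on $M$ but not on $N$. Hence
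$$
DF\le B(F,F)\le C_M\|F\|_W/W,\qquad\text{and so}\qquad\|F(t)\|_W\le Me^{C_Mt}.
$$
For $t\ge t_1$ the lemma gives $[F-J]\le1$, so that Step 1 applies. Thus
$$
\|F\|_W\le C_0(1+Me^{C_Mt_1})\qquad\text{on }[0,T].
$$
We define $N$ to be twice the right side. The local theory then extends the solution by a fixed time with the bound $N$, and so the solution is global. The last claim of the theorem is another application of Lemma \ref{average}.
\end{proof}

\section{Nonlinear sharp Decay}\label{secD}

Since $\Q(J_*,J_*)=0$, the difference $f=F-J_*$ satisfies $\Pi f=0$ and
\begin{equation}\label{feq}
Df+\nu_Ff=B(f,F)+Af,\qquad Ah=B(J_*,h)-\nu_hJ_* .
\end{equation}
We regard this as a linear equation for $f$, with $F$ given by Theorem \ref{global}.

\begin{proof}[Proof of Theorem \ref{mainP}]
It remains to prove \eqref{rateE} and \eqref{rateP}. We may assume $n>(m-4)/\beta$. Set $K=\max\{m,5\}$ and $r=K+(n+2)\beta$. Constants may now depend on $N$.

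{\bf Step 1. A decomposition.} We have $B(h,F)+Ah-\nu_Fh=-\mathcal Lh+\mathcal Nh$, where
$$
\mathcal Nh=B(h,F-J)-\nu_{F-J}h+B(J_*-J,h)-\nu_h(J_*-J).
$$
We use \eqref{Jstar} with $\lambda'=3/4$. Since $p_0'\ge p_0/2$ in $B$, Lemma \ref{weak} and \eqref{dual} give
\begin{equation}\label{Aest}
\|e^{p_0/4}Ah\|_{L^1}\lesssim\|h\|_{L^1},\qquad\|e^{p_0/4}Ah\|_{L^\infty}\lesssim\|h\|_4 .
\end{equation}
Let $\delta>0$. By the same tools and Theorem \ref{global}, we can choose $\epsilon$ and $t_1$ so that
\begin{equation}\label{Nest}
\|p_0^r\mathcal Nh\|_{L^a}\le\delta\|e^{p_0/4}h\|_{L^a},\qquad a\in\{1,\infty\},\quad t\ge t_1 .
\end{equation}
We also arrange that Proposition \ref{Vest} applies for $t\ge t_1$ with the finitely many exponents used below. For $t\ge t_1$ we solve
\begin{align*}
Df_1+\nu_Ff_1&=\one_{>R}\{B(f_1,F)+Af_1\}+\mathcal Nf_2,& f_1(t_1)&=f(t_1),\\
Df_2+\mathcal Lf_2&=\one_{\le R}\{B(f_1,F)+Af_1\},& f_2(t_1)&=0 .
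\end{align*}
All the collision terms are bounded linear operators for the norm $\|f_1\|_m+\|f_1\|_\en+\|p_0e^{p_0/2}f_2\|_{L^\infty}$. So there is a solution which is locally bounded in this norm. The sum $f_1+f_2$ solves \eqref{feq}, and hence it equals $f$.

Write $f_1=V(t,t_1)f(t_1)+f_3$. Let $\rho(t)=(1+t)^{-n-2}$, and let $*$ denote convolution over $[t_1,t]$. We have $\Pi f_2=-\Pi f_1$. The Duhamel formula, Propositions \ref{Vest} and \ref{Uest}, and \eqref{Aest}--\eqref{Nest} give
\begin{equation}\label{sys1}
\begin{split}
\|f_3\|_\en&\le C\rho*\big(R^{-1}\|f_1\|_\en+\delta\|e^{p_0/4}f_2\|_{L^1}\big),\\
\|e^{p_0/4}f_2\|_{L^1}&\le C\|f_1\|_\en+C_R\,\rho*\|f_1\|_\en .
\end{split}
\end{equation}
When $m>4$ they also give
\begin{equation}\label{sys2}
\begin{split}
\|f_3\|_K&\le C\rho*\big(R^{-1}\|f_1\|_4+\delta\|e^{p_0/4}f_2\|_{L^\infty}\big),\\
\|e^{p_0/4}f_2\|_{L^\infty}&\le C\|f_1\|_\en+C_R\,\rho*\|f_1\|_4 .
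\end{split}
\end{equation}
Here $C$ is independent of $R$, and neither constant depends on $\delta$ or $t_1$.

{\bf Step 2. The energy norm.} Let $\chi_\tau=p_0(1+\tau p_0^{-\beta})^{-n}$ and $\mathcal E(t)=\iint\chi_t|f_0|$. The weight $\chi_\tau$ is increasing and doubling in $p_0$, uniformly in $\tau$, so that $B_F^*\chi_\tau\lesssim\chi_\tau$. Also $1\le(1+\tau)^n\chi_\tau\le p_0^{1+n\beta}$. By \eqref{Aest}, the collision terms in \eqref{feq} are therefore bounded on $L^1(\chi_\tau)$, uniformly in $\tau$. Gronwall's inequality proves \eqref{rateE} for $t\le t_1$. With Proposition \ref{Vest}(a) it also gives $\|V(t,t_1)f(t_1)\|_\en\le C_{t_1}\mathcal E(t)$.

For $t'\le t$ we have $\mathcal E(t')\le(1+t-t')^n\mathcal E(t)$, and hence $\rho*\mathcal E\le\mathcal E$. We may assume $f_0\ne0$. By \eqref{sys1}, the finite number $X=\sup_{[t_1,T]}\|f_1\|_\en/\mathcal E$ satisfies
$$
X\le C_{t_1}+(CR^{-1}+C_R\delta)X .
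$$
We choose $R$ large and then $\delta$ small. This bounds $X$ independently of $T$, and \eqref{sys1} then bounds $f_2$. We have proved \eqref{rateE}.

{\bf Step 3. The uniform norms.} Let $m>4$ and $\mathcal E_m(t)=(1+t)^{-(m-4)/\beta}\|f_0\|_m$. Since $n>(m-4)/\beta$, we have $\mathcal E\lesssim\mathcal E_m$ and $\rho*\mathcal E_m\le\mathcal E_m$. Gronwall's inequality gives $\|f\|_m\lesssim\|f_0\|_m$ on $[0,t_1]$. Proposition \ref{Vest}(b) is available for $k=4$, and it yields
$$
\|V(t,t_1)f(t_1)\|_4\lesssim\mathcal E_m(t),\qquad\|V(t,t_1)f(t_1)\|_m\lesssim\|f_0\|_m .
$$
We insert the bound $\|f_1\|_\en\lesssim\mathcal E_m$ from Step 2 into \eqref{sys2}, and we absorb as before. This gives $\|f_1\|_4\lesssim\mathcal E_m$, and then
\begin{equation}\label{remainder}
\|f(t)-V(t,t_1)f(t_1)\|_K=\|f_2+f_3\|_K\lesssim\mathcal E_m(t).
\end{equation}
So \eqref{rateP} holds for $k=4$ and for $k=m$. The other values follow by monotonicity and interpolation.
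\end{proof}

\begin{proof}[Proof of Theorem \ref{mainE}]
Theorem \ref{global} gives $F\le N/W$, and also $\nu_F\ge\nu/2$ for $t\ge t_1$. We use \eqref{Jstar} with $\lambda'>\lambda$, so that $J_*\lesssim1/W_k$ for every $k$. Assume $\|f_0\|_{W_k}<\infty$. By Lemma \ref{expo} the collision terms in \eqref{feq} are bounded on $L^\infty_{W_k}$, so $\|f(t)\|_{W_k}\le e^{C_kt}\|f_0\|_{W_k}$.

Let $\tau=t-t_1$ and $\Psi=\min\{(1+\eta\tau)^{-k}/W,\,1/W_k\}$. As in the proof of Proposition \ref{Vest}, we have $D\Psi+\nu_F\Psi\ge\nu\Psi/4$ for small $\eta$. Let $X$ be the supremum of $|f|/\Psi$ for $t\in[t_1,T]$. Since $\Psi\ge(1+\eta\tau)^{-k}/W_k$, Lemma \ref{expo} provides $R_k$ such that
$$
|B(f,F)|+|Af|\le\tfrac18X\nu\Psi\qquad\text{for }p_0>R_k .
$$
For $p_0\le R_k$ the left side is $\lesssim\|f\|_5$. Integrating \eqref{feq} along characteristics and absorbing $X/2$, we obtain
\begin{equation}\label{Wdecay}
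\sup_t\,(1+t)^k\|f(t)\|_W\le C_k\|f_0\|_{W_k}+C_k\sup_t\,(1+t)^k\|f(t)\|_5 .
\end{equation}
With $k=0$ and Theorem \ref{mainP}, this gives $\|f(t)\|_W\lesssim\|f_0\|_W$.

At every time $t_0$ we have $\|F(t_0)\|_{5+\beta}\lesssim N$ and, by \eqref{rateE}, $\|F(t_0)-J\|_\en\lesssim\epsilon$. If $\epsilon$ is small we may therefore apply \eqref{rateP} starting from $t_0$. For $L\ge1$ it gives
$$
\|f(t_0+\tau)\|_5\le\frac{C\|f(t_0)\|_{5+\beta}}{1+\tau}\le\frac{CL^\beta}{1+\tau}\|f(t_0)\|_5+Ce^{-\lambda L/2}\|f_0\|_W .
$$
We take $\tau=2CL^\beta$ and iterate, to find $\|f(t)\|_5\lesssim(2^{-t/\tau}+e^{-\lambda L/2})\|f_0\|_W$. The choice $L=(1+t)^{1/(1+\beta)}$ proves the second estimate of the theorem. The first one now follows from \eqref{Wdecay}.
\end{proof}

\section{Lower Bounds and Instability}\label{secO}

\begin{proof}[Proof of Theorem \ref{mainO}(a)]
Since $\nu_F\lesssim\nu$, dropping the gain term gives
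\begin{equation}\label{lower}
f(t,x,p)\ge e^{-Ctp_0^{-\beta}}F_0(x-\hat pt,p)-J_*(p).
\end{equation}
Integration over $\{p_0^\beta\ge t\}$ proves the first claim. Evaluation at $p_0^\beta\approx t$ proves the bounds for $\|f\|_W$, and for $\|f\|_k$ with $k\ge4$. Evaluation at $p_0\approx Kt^{1/(1+\beta)}$, with $K$ large, proves the stretched exponential bound.

It remains to treat $k<4<m$, and it suffices to take $k=0$. Put $e(t)=t^{-(m-4)/\beta}$, and let $f_\pm\ge0$ be the positive and negative parts of $f$. By conservation of energy and \eqref{lower}, we have $\|f_-\|_\en=\|f_+\|_\en\ge ce(t)$ for large $t$. On the other hand $f(t_1)\ge-J_*$, the propagator $V$ is positive, and $\|V(t,t_1)J_*\|_5\lesssim t^{-n-2}$. So \eqref{remainder} gives $\|f_-\|_5\lesssim e(t)$. Splitting the integral at $p_0=L$, we find
$$
ce(t)\le CL^4\|f(t)\|_0+CL^{-1}e(t).
$$
A large fixed $L$ finishes the proof.
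\end{proof}

\begin{proof}[Proof of Theorem \ref{mainO}(b)]
Here $\beta<1$, and we may assume that $\eta$ is small. Fix a small $\varepsilon>0$, depending on $m$ and $\beta$, and let $E\to\infty$. Define
$$
R=E^{1-\varepsilon},\quad L=E^{\varepsilon/(m-3+\beta)},\quad T=E^\beta\log E,\quad\alpha=LTR^{-1-\beta},\quad d=T\alpha .
$$
Then $L<R$, $\alpha=E^{-1+O(\varepsilon)}$, and $d=E^{\beta-1+O(\varepsilon)}\to0$. Let $\zeta(y)=\operatorname{dist}(y,\mathbb Z)$. We take $F_0=J+h$, where $h$ equals $\frac\eta2(2E)^{-m}$ on the set
$$
\{E\le p_0\le2E,\quad p_0-p_1\le\alpha p_0,\quad\zeta(x_1)\le d\}
$$
and vanishes elsewhere. Then $\|h\|_m\le\eta/2$, and
$$
\mathcal E_0:=\|h\|_\en\approx\eta E^{4-m}\alpha d=\eta E^{2+\beta-m+O(\varepsilon)}\to0 .
$$
Suppose that $\|F\|_m\le N$ as long as the solution exists. Then the solution is global, and Lemma \ref{average} gives $\nu_{|F-J|}\le\delta_0\nu$ for all $t\ge0$. We will follow the energy of the beam until it falls below $R$.

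Let $F^\flat=F\one_{\le L}$, and solve
$$
DG+\nu_FG=\one_{>R}B(G,F^\flat),\qquad G(0)=h .
$$
Then $G$ is supported in $\{p_0>R\}$, and $0\le G\le V(t,0)h\le F$. By Proposition \ref{Vest}(a), $\|G(t)\|_\en\lesssim\mathcal E_0$ and $\|G(T)\|_\en=o(\mathcal E_0)$. Put $\Gamma=\one_{\le R}B(G,F^\flat)$. If $\psi(t,x,p)$ is linear in $(p_0,p)$, then \eqref{dual} and the conservation of four-momentum give
\begin{equation}\label{balance}
\frac{d}{dt}\iint G\psi+\iint\Gamma\psi=\iint G\,\{D\psi+\nu_{\psi F^\flat}-\nu_{F-F^\flat}\psi\}.
\end{equation}
Suppose $0\le\psi\le2p_0$. By Lemma \ref{weak}, the last two terms satisfy
\begin{align*}
\int_0^T\!\!\iint G\,\nu_{\psi F^\flat}&\lesssim LTR^{-1-\beta}\mathcal E_0=\alpha\mathcal E_0,\\
\int_0^T\!\!\iint G\,\nu_{F-F^\flat}\psi&\lesssim TR^{-\beta}L^{3-\beta-m}\mathcal E_0=E^{-\varepsilon(1-\beta)}(\log E)\,\mathcal E_0=o(\mathcal E_0).
\end{align*}

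We apply \eqref{balance} three times. With $\psi=p_0$ we obtain $\int_0^T\!\iint\Gamma p_0\ge(1-o(1))\mathcal E_0$. With $\psi=p_0-p_1$ we obtain
$$
\sup_{t\le T}\iint G\,(p_0-p_1)+\int_0^T\!\!\iint\Gamma\,(p_0-p_1)\lesssim\alpha\mathcal E_0 .
$$
For $\psi=p_0\zeta(x_1-t)$ we have $|D\psi|\le p_0-p_1$, and hence $\int_0^T\!\iint\Gamma\psi\lesssim d\,\mathcal E_0$. By Chebyshev's inequality there is $K$, independent of $E$, such that the integral of $\Gamma p_0$ over
$$
Z=\{0\le t\le T,\quad\zeta(x_1-t)\le Kd,\quad p_0-p_1\le K\alpha p_0,\quad p_0\le R\}
$$
is at least $\mathcal E_0/2$.

But $\Gamma\le B(F,F)\lesssim p_0^{-\beta-m}$, and the momenta in $Z$ lie in a solid angle $O(\alpha)$. Since $m<4-\beta$, it follows that
$$
\eta E^{4-m}\alpha d\lesssim T\alpha d\,R^{4-\beta-m},\qquad\text{that is,}\qquad\eta\lesssim E^{-\varepsilon(4-\beta-m)}\log E .
$$
This is false for large $E$.
\end{proof}

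\begin{proof}[Proof of Theorem \ref{mainO}(c)]
Choose $\delta\le1$ so that $\|F-J\|_m\le\delta$ implies $\nu_{|F-J|}\le\delta_0\nu$. Let $F_0=J+\eta p_0^{-4}\one_{\le E}$, and suppose that $\|F-J\|_m\le\delta$ as long as the solution exists. Then the solution is global. With $R$ independent of $E$, we write
$$
F(t)=V(t,0)F_0+\int_0^tV(t,t')\,\one_{\le R}\Q^+(F,F)(t')\,dt' .
$$
Proposition \ref{Vest}(a) with $n=2$ gives $\limsup_{t\to\infty}\|F(t)\|_\en\le C$, where $C$ is independent of $E$. However, the energy is conserved and it is at least $c\eta\log E$. This is a contradiction for large $E$.
\end{proof}

\section*{Appendix: Derivation of the Carleman Representation}

Formula \eqref{carleman} is a version of the reductions in \cite{dG}, \cite[Appendix]{S} and \cite{JS}. We include a short proof.

In \eqref{Qdelta} fix $p$ and $u=q'$. The integral over $(p',q)$ is Lorentz invariant. We compute it in a frame where
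$$
p^\mu=(e_0,0,0,\bar g/2),\qquad u^\mu=(e_0,0,0,-\bar g/2),\qquad e_0=\sqrt{\bar s}/2 .
$$
The constraint $p'^\mu-q^\mu=p^\mu-u^\mu$ forces
$$
p'^\mu=(e,\xi,\bar g/2),\qquad q^\mu=(e,\xi,-\bar g/2),\qquad \xi\in\R^2,\quad e^2=e_0^2+|\xi|^2 .
$$
After the $q$ integration, the argument of the remaining delta function has derivative $\pm\bar g/e$ with respect to $p_3'$. Write $e=e_0z$, and let $\varphi$ be the polar angle of $\xi$. Then the measure $\delta^{(4)}\,dp'dq/(p_0'q_0)$ becomes
$$
\frac{d\xi}{\bar g\,e}=\frac{\sqrt{\bar s}}{2\bar g}\,dz\,d\varphi ,
$$
which proves \eqref{carleman}. In this frame $s=2e_0^2(z+1)$ and $g(p,p')^2=2e_0^2(z-1)$. In the center of momentum frame $g(p,q')=g\cos(\theta/2)$. This gives the first line of \eqref{carl2}.

In covariant form,
$$
p'^\mu=\tfrac12(p^\mu-u^\mu)+\tfrac z2(p^\mu+u^\mu)+e_0\sqrt{z^2-1}\ n^\mu(\varphi),
$$
where $n^\mu(\varphi)$ runs over the unit vectors orthogonal to $p^\mu$ and $u^\mu$. In the original frame, after a shift of $\varphi$, we have $e_0n^0=j\cos\varphi$ for some $j\ge0$. Expanding the unit time vector of that frame in the orthonormal basis used above, we find
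$$
1=\frac{(p_0+u_0)^2}{\bar s}-\frac{(p_0-u_0)^2}{\bar g^2}-\frac{4j^2}{\bar s}.
$$
Since $\bar s\ge\max\{4,\bar g^2\}$, it follows that $j^2\le p_0u_0-1$. This completes the proof of \eqref{carl2}.

\end{document}
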